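\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\D{{\mathbb D}}
\def\LL{{\mathbb L}}
\def\MM{{\mathbb M}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Discontinuity for Every $N$, Size of the Jump,
and Sharp Asymptotics of Threshold Values in Mandelbrot's
Fractal Percolation Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider Mandelbrot's fractal percolation in $[0,1]^d$, $d\geq2$, with
subdivision parameter $N$. Broman and Camia showed that the probabilities of
crossing the cube by a path and by a sheet, evaluated at their thresholds,
tend to one as $N\to\infty$. Both are therefore discontinuous when $N$ is large.

We prove that the sheet-crossing probability is discontinuous for every
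$N\geq2$ and every $d$, and that below its threshold the complement of the
fractal is almost surely connected. For paths we prove the discontinuity for
every $N$ and $d$ in each box $[0,a]\times[0,1]^{d-1}$ with $a<1$. The case
$a=1$ remains open for small $N$ and $d\geq3$. We also give a rate in the limit
theorem: the jump differs from one by at most a constant times the distance
from the threshold to its large-$N$ limit.

In two dimensions we show that this rate is sharp up to a power of $\log N$,
and that the correlation length of site percolation at density $p_c(N,2)$ is of
order $N/\log N$. These results are unconditional. Under the hypothesis on the
correlation length made by Broman and Camia, they give
$p_c(N,2)-p_c\asymp(\log N/N)^{3/4}$, which closes the logarithmic gap in the
known bounds.
\end{abstract}

\section{Introduction and First Results}

This paper is about the connectivity of the random sets produced by
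Mandelbrot's fractal percolation process~\cite{Mandelbrot}. Fix integers
$d\geq2$ and $N\geq2$, and a parameter $p\in[0,1]$. Cut $[0,1]^d$ into $N^d$
closed cubes of side $1/N$ and keep each of them, independently, with
probability $p$. Treat every cube that was kept in the same way, and continue
forever. We write $C_N^k$ for the union of the cubes kept at step $k$, and
$C_N:=\bigcap_k C_N^k$.

Let $CR(C_N)$ be the event that a connected subset of $C_N$ meets both faces
$\{x_1=0\}$ and $\{x_1=1\}$ of the cube (a path crossing). Let $SH(C_N)$ be the
event that $C_N$ separates these faces (a sheet crossing), meaning that no curve
in $[0,1]^d\setminus C_N$ joins them. Put
\begin{align*}
\theta_{N,d}(p)&:=\P_p(CR(C_N)), & p_c(N,d)&:=\inf\{p:\theta_{N,d}(p)>0\},\\
\tilde\theta_{N,d}(p)&:=\P_p(SH(C_N)), &
\tilde p_c(N,d)&:=\inf\{p:\tilde\theta_{N,d}(p)>0\}.
\end{align*}
For $d=2$ the two functions coincide, by planar duality. A third threshold,
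$\hat p_c(N,d)\leq p_c(N,d)$, is the supremum of the values of $p$ for which
$C_N$ is a.s.\ totally disconnected.

For large $N$ the thresholds are governed by site percolation on two lattices
with vertex set $\Z^d$. In $\MM^d$, two sites are adjacent when they are at
distance one in the supremum norm. In $\LL^d$, they must in addition agree in
some coordinate, so that $\LL^2$ is the square lattice. Chayes and
Chayes~\cite{ChCh}, Falconer and Grimmett~\cite{FG} and
Orzechowski~\cite{Orzechowski} proved that
\begin{equation}\label{limits}
\lim_{N\to\infty}p_c(N,d)=p_c(\LL^d),\qquad
\lim_{N\to\infty}\tilde p_c(N,d)=1-p_c(\MM^d).
\end{equation}

In the plane, the crossing probability jumps at its threshold for every
$N$~\cite{CCD,DM}. In three dimensions, Chayes, Chayes, Grannan and
Swindle~\cite{CCGS} obtained discontinuities for every $N$, with the cube
replaced by boxes of special shape. For the cube in any dimension, Broman and
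Camia~\cite{BC1} proved that
\begin{equation}\label{BC}
\lim_{N\to\infty}\theta_{N,d}(p_c(N,d))
=\lim_{N\to\infty}\tilde\theta_{N,d}(\tilde p_c(N,d))=1,
\end{equation}
which gives both discontinuities for $N$ large, depending on $d$. They later
showed~\cite[Theorem~4.1]{BC2} that, for all $N$ and $d$,
\begin{equation}\label{dust}
\P_p(C_N\text{ is not totally disconnected})>0
\quad\Longleftrightarrow\quad p\geq\hat p_c(N,d).
\end{equation}
They also conjectured that $\hat p_c(N,d)=p_c(N,d)$ and that $\theta_{N,d}$ is
discontinuous for all $N$. A recent account is given in the survey~\cite{KT}.

Two questions are left open by~\eqref{BC}: what happens for small $N$, and how
fast the convergence is. Our first theorem answers the first question for
sheets. Here and below, distances and diameters refer to the supremum norm
$|\cdot|$, and $B(x,r)$ is the closed ball in that norm.

\begin{theorem}\label{thm-sheet}
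For all $d\geq2$ and $N\geq2$,
\[
\tilde\theta_{N,d}(\tilde p_c(N,d))>0,
\]
so that $\tilde\theta_{N,d}$ is discontinuous at $\tilde p_c(N,d)$. Moreover:
\begin{itemize}
\item[(i)] If $p<\tilde p_c(N,d)$, then a.s.\ $G\setminus C_N$ is connected for
every connected open set $G\subset(0,1)^d$.
\item[(ii)] If $p\geq\tilde p_c(N,d)$ and $\eta>0$, then with positive
probability all components of $[0,1]^d\setminus C_N$ have diameter at most $\eta$.
\end{itemize}
\end{theorem}

The proof, in Section~\ref{sec-proof-sheet}, steers curves in the complement of
the fractal, in the spirit of Barsky, Grimmett and Newman~\cite{BGN} and Grimmett
and Marstrand~\cite{GM}. Here the events used for steering have probability
exactly one, so infinitely many of them can be imposed at no cost.

For paths we come arbitrarily close to the cube. For $0<a\leq1$, let
$\theta^a_{N,d}(p)$ be the probability that a connected subset of $C_N$ meets
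both $\{x_1=0\}$ and $\{x_1=a\}$.

\begin{theorem}\label{thm-path}
For all $d\geq2$, $N\geq2$ and $0<a<1$, we have $\theta^a_{N,d}(p)>0$ if and
only if $p\geq\hat p_c(N,d)$. In particular, $\theta^a_{N,d}$ is discontinuous
at $\hat p_c(N,d)$.
\end{theorem}

\noindent{\bf Remark.} The conjecture of~\cite{BC2} is the case $a=1$, which we
have not been able to prove for small $N$ and $d\geq3$. The obstacle is
described at the end of Section~\ref{sec-proof-path}.\\

The next theorem addresses the second question. Together with~\eqref{limits},
it contains~\eqref{BC}.

\begin{theorem}\label{thm-rate}
For every $d\geq2$ there is a constant $K=K(d)$ such that, for all $N\geq2$,
\begin{align*}
1-\theta_{N,d}(p)&\leq K\,\big(p-p_c(\LL^d)\big)
&&\text{for all }p\geq\hat p_c(N,d),\\
1-\tilde\theta_{N,d}(p)&\leq K\,\big(p-(1-p_c(\MM^d))\big)
&&\text{for all }p\geq\tilde p_c(N,d).
\end{align*}
\end{theorem}

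The proof uses the coupling of~\cite{BC1}, together with a quantitative
enhancement estimate that we establish in Section~\ref{sec-enh}.
Theorems~\ref{thm-sheet} and~\ref{thm-rate} and~\eqref{limits} have the
following consequence.

\begin{corollary}
For every $d\geq2$, $\inf_{N\geq2}\tilde\theta_{N,d}(\tilde p_c(N,d))>0$.
\end{corollary}

\section{Asymptotic Behavior of $p_c(N,2)$ and of the Jump}\label{sec-2d}

In the plane we can show that Theorem~\ref{thm-rate} is nearly optimal. Write
$p_c=p_c(\LL^2)=1-p_c(\MM^2)$ and
\[
\Delta_N:=p_c(N,2)-p_c .
\]
We use two standard lengths for site percolation on the square lattice at
density $p>p_c$. Fix a small $\delta_0>0$, and let $L(p)$ be the least $n$ for
which an $n\times n$ square is crossed with probability at least $1-\delta_0$.
Let $\xi(p)$ be given by
\[
\frac1{\xi(p)}:=-\lim_{n\to\infty}\frac1n\log\P_p\big(\text{a closed
$\MM^2$-path joins $0$ to $\partial B(0,n)$}\big).
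\]
Then $L(p)\asymp\xi(p)$ as $p\downarrow p_c$, where $\asymp$ means that the
ratio is bounded away from $0$ and $\infty$~\cite{Kesten}.

\begin{theorem}\label{thm-2d}
There are constants $0<c,K<\infty$ such that, for all large $N$,
\begin{equation}\label{jump2d}
\frac{c\,\Delta_N}{(\log N)^8}\leq1-\theta_{N,2}(p_c(N,2))\leq K\Delta_N .
\end{equation}
Furthermore, as $N\to\infty$,
\begin{equation}\label{length2d}
L(p_c(N,2))\asymp\frac N{\log N},\qquad
\frac N{\xi(p_c(N,2))}=\log\frac1{\Delta_N}+O(\log\log N).
\end{equation}
\end{theorem}

To turn this into powers of $N$ one needs the correlation length exponent.
As in~\cite{BC1}, consider the following two hypotheses on the limit
$p\downarrow p_c$. The analogue of the second is a theorem on the triangular
lattice~\cite{SW}.\\

\noindent{\bf H1}: $L(p)\asymp(p-p_c)^{-4/3}$.

\medskip
\noindent{\bf H2}: $L(p)=(p-p_c)^{-4/3+o(1)}$.\\

Under {\bf H1}, Broman and Camia~\cite{BC1} proved that
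$N^{3/4}\Delta_N\to\infty$ and that $\Delta_N=O((\log N/N)^{3/4})$.
Theorem~\ref{thm-2d} shows that their upper bound gives the true order.

\begin{corollary}
If {\bf H1} holds, then
\[
p_c(N,2)-p_c\asymp\Big(\frac{\log N}N\Big)^{3/4}.
\]
If {\bf H2} holds, then
\[
1-\theta_{N,2}(p_c(N,2))=N^{-3/4+o(1)},\qquad
\xi(p_c(N,2))=\Big(\frac43+o(1)\Big)\frac N{\log N}.
\]
\end{corollary}

The logarithm can be motivated as follows. Two discarded squares of the first
generation, separated by one square, are linked through smaller discarded
squares with probability roughly $e^{-N/\xi}$. Such links act like an increase
in the density of discarded squares by a comparable amount. The system can
absorb this increase only while it is smaller than $p-p_c$, so the threshold
should be where the two quantities balance. The proof, in
Section~\ref{sec-proof-2d}, makes this comparison in both directions.

\section{A Linear Bound for Enhancement and Diminishment Percolation}
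\label{sec-enh}

We work on $\Z^d$ or on a torus $(\Z/n\Z)^d$. Each site $x$ carries three
independent variables. Its state $\omega_x$ is \emph{open} with probability
$\rho$. Its \emph{mark} $\alpha_x$ is present with probability $s$. Its
direction $i_x$ is uniform in $\{1,\dots,d\}$. Different sites are independent.

The \emph{diminished model} lives on $\LL^d$. Call $x$ \emph{straight in
direction $i$} if it has exactly two open neighbors, and their $i$-th
coordinates are $x_i-1$ and $x_i+1$. An open site $x$ is \emph{deleted} if it
is marked and straight in direction $i_x$. Paths may use only open sites that
are not deleted.

The \emph{enhanced model} lives on $\MM^d$. For each marked $x$ we add an edge
between $x-e_{i_x}$ and $x+e_{i_x}$. Paths may use only open sites.

These are variants of the models in~\cite{BC1}. We need to know that the marks
move the critical point at least linearly in $s$.

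\begin{lemma}\label{lem-shift}
There is $\kappa=\kappa(d)>0$ such that the following holds on $\Z^d$ for all
$s\in[0,1/2]$ and $\rho\in(0,1)$.
\begin{itemize}
\item[(i)] If $\rho<p_c(\LL^d)+\kappa s$, then in the diminished model the
probability that $u$ and $v$ are connected decays exponentially in $|u-v|$.
\item[(ii)] If $\rho>p_c(\MM^d)-\kappa s$, then the enhanced model has an
infinite cluster with positive probability.
\end{itemize}
\end{lemma}

The method is the differential inequality of Aizenman and Grimmett~\cite{AG}.
Balister, Bollob\'as and Riordan~\cite{BBR} found that the combinatorial lemma
behind that inequality is false as stated, so we give the local constructions
in full. Fix $\rho_0>0$ such that $p_c(\LL^d)$ and $p_c(\MM^d)$ lie in
$[3\rho_0,1-3\rho_0]$. In either model on the torus, let $\tau=\tau(\rho,s)$ be
the probability that two given sites $u$ and $v$ are connected.

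\begin{lemma}\label{lem-diff}
There is $K_0=K_0(d)$ such that, in both models, for all $n\geq K_0$, all $u,v$,
all $\rho\in[\rho_0,1-\rho_0]$ and all $s\in[0,1/2]$,
\[
|\partial_\rho\tau|\leq K_0\big(|\partial_s\tau|+\tau\big).
\]
\end{lemma}

\begin{proof}
The connection event is monotone in the marks, so Russo's formula gives
\[
|\partial_s\tau|=\sum_x\P(\alpha_x\text{ is pivotal}),\qquad
|\partial_\rho\tau|\leq\sum_z\P(\omega_z\text{ is pivotal}).
\]
Put $R=4$ in the diminished model and $R=d^2+4$ in the enhanced model, and let
$W=B(z,R+2)$. Each term of the second sum is at most $\tau/\rho_0$. This takes
care of the boundedly many $z$ for which $W$ contains $u$ or $v$.

For any other $z$, take a configuration in which $\omega_z$ is pivotal. We will
change it inside $W$, without creating marks, so that $\alpha_x$ becomes pivotal
for some $x\in W$. Such a map is bounded-to-one and lowers probabilities by at
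most a bounded factor, uniformly in $s\leq1/2$. The lemma then follows by
summing over $z$.

First remove the marks in $W$ one at a time. If, for one of the two values of
$\omega_z$, some removal changes whether $u$ and $v$ are connected, we are done.
Otherwise $\omega_z$ is still pivotal and $W$ has no marks. The connection event
is now increasing in the states of the sites of $B(z,R+1)$. These states do not
affect which sites are deleted, and no added edge ends in $B(z,R+1)$. Let $\pi$
be a shortest path from $u$ to $v$ when $z$ is open. It passes through $z$, and
its non-consecutive sites are not adjacent.

\medskip\noindent\emph{The diminished model.}
Let $I=B(z,3)$. The set $\bar I$ of sites in $I$ or $\LL^d$-adjacent to $I$ is
$B(z,4)$ without its $2^d$ corners. Let $a$ and $b$ be the first and last sites
of $\pi$ in $\bar I$. They are outside $I$ and are not adjacent. Let $a^-$ be
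the site of $\pi$ before $a$, and $b^+$ the site after $b$. Close all sites of
$B(z,5)$ except those on the parts of $\pi$ from $u$ to $a$ and from $b$ to $v$.
This disconnects $u$ from $v$.

Now open a shortest path $\gamma$ from $a$ to $b$ among those whose inner sites
lie in a set $I'\subset I$, to be chosen below. Every site of $\gamma$ then has
exactly two open neighbors. The sites $u$ and $v$ are connected, and every
self-avoiding path between them contains all of $\gamma$. So if some
$x\in\gamma$ is straight in a direction $i$, setting $i_x=i$ makes $\alpha_x$
pivotal.

If $a^-\notin B(z,4)$, take $I'=I$. For some $i$ we have $|a^-_i-z_i|=5$, while
the successor of $a$ on $\gamma$ lies in $I$. Hence $a$ is straight in direction
$i$. The case $b^+\notin B(z,4)$ is the same. Otherwise $a^-$ and $b^+$ are
distinct corners of $B(z,4)$, and so they lie on opposite faces in some
direction $i$. In that case take
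\[
I'=\{x\in I:|x_i-z_i|\geq2\}\cup\{z-e_i,z,z+e_i\}.
\]
The neighbors of $a$ and of $b$ in $I$ lie in the two different halves of the
first set. Thus $\gamma$ exists and passes through $z-e_i$, $z$ and $z+e_i$,
and $z$ is straight.

\medskip\noindent\emph{The enhanced model.}
Close $z$. The two halves of $\pi$, which we follow from $u$ and from $v$, lie
in different clusters. Given a box $B=\prod_i[l_i,r_i]$ with
$B(z,4)\subset B\subset B(z,R)$, let $I=\prod_i[l_i+1,r_i-1]$, and let $a$ and
$b$ be the first sites of the two halves in $B$. They lie in $B\setminus I$ and
$|a-b|\geq2$. Say that $a$ \emph{screens} $b$ if every neighbor of $b$ in $I$ is
adjacent to $a$, that is, if
\begin{equation}\label{screen}
[b_i-1,b_i+1]\cap[l_i+1,r_i-1]\subset[a_i-1,a_i+1]\quad\text{for all }i.
\end{equation}
We claim that $B$ can be chosen so that neither site screens the other.

Start from $B=B(z,R)$, and suppose that $a$ screens $b$. By~\eqref{screen},
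every face of $B$ that contains $a$ also contains $b$. Moreover,
applying~\eqref{screen} to a coordinate with $|a_i-b_i|\geq2$ shows that $b$
lies on a face at distance exactly two from $a$. In particular, $b$ lies on more
faces than $a$. Remove the sites of that face from $B$. Then $a$ is still the
first site of its half in $B$, it lies on as many faces as before, and it is at
distance exactly two from one face fewer. Repeat this as long as one of the two
first sites screens the other. The same site can be the screening one at most
$d$ times in a row. When the role passes to the other site, the number of faces
containing the screening site decreases. The procedure therefore stops within
$d^2$ steps, which proves the claim.

Close all sites of $B$ except $a$ and $b$. One of these is connected to $u$, the
other to $v$, and they are not connected to each other. Exchanging their names
if necessary, choose $i$ with $a_i\geq b_i+2$.

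Suppose that some integer $t\in[l_i+2,r_i-2]$ satisfies $b_i<t<a_i$. Open all
sites of $I$ whose $i$-th coordinate differs from $t$, and let $x$ be any site
of $I$ with $x_i=t$. If there is no such $t$, then by symmetry we may assume
that $b_i=l_i$ and $a_i=l_i+2$. In this case open the sites of $I$ whose $i$-th
coordinate is $l_i+3$. Open also one neighbor $b'\in I$ of $b$ that is not
adjacent to $a$, and let $x=b'+e_i$. In both cases $x+e_i$ is in the cluster of
$a$, $x-e_i$ is in the cluster of $b$, and these clusters are distinct. Setting
$i_x=i$ makes $\alpha_x$ pivotal.
\end{proof}

\noindent{\bf Proof of Lemma~\ref{lem-shift}.}
Let $\kappa=\min\{1/K_0,\rho_0\}$. We use the exponential decay of subcritical
percolation and the uniqueness of the infinite cluster (see~\cite{G}).

In (i) we may assume that $\rho\geq p_c(\LL^d)$. Here $\partial_s\tau\leq0$, so
by Lemma~\ref{lem-diff} the function $f(t)=\tau(\rho-\kappa t,s-t)$ satisfies
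$f'\geq-f$ on $[0,s]$. Hence $\tau(\rho,s)\leq e\,\tau(\rho-\kappa s,0)$. For
large $n$, the last probability is at most the probability that $u$ is connected
to $\partial B(u,|u-v|)$ in subcritical percolation on $\LL^d$. Letting
$n\to\infty$ proves (i).

In (ii) we may assume that $\rho\leq p_c(\MM^d)$. The same computation gives
$\tau(\rho,s)\geq e^{-1}\tau(\rho+\kappa s,0)$. By uniqueness and the Harris
inequality, the lower limit of the right-hand side as $n\to\infty$ is bounded
below by a positive constant that does not depend on $v$. So in the enhanced
model on $\Z^d$, the cluster of $u$ reaches any given distance with probability
at least this constant.
\qed

\section{Proofs of Theorems~\ref{thm-sheet}, \ref{thm-path} and~\ref{thm-rate}}

The cases $p=0$ and $p=1$ are trivial, so let $0<p<1$ and $q=1-p$. A
\emph{cube of level $k$} is a set $N^{-k}Q_x$, where $Q_x=x+[0,1]^d$ and
$x\in\Z^d$. Declare every cube of level $k\geq1$ a \emph{hole} with probability
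$q$, independently of all other cubes, including those that contain it. For
$0\leq j<k$, let $F_j^k$ be the union of the cubes of level $k$ that are not
contained in a hole of level $j+1,\dots,k$. Put
\[
F_j:=\bigcap_{k>j}F_j^k,\qquad V_j:=\R^d\setminus F_j .
\]
Thus $F_j$ is a union of independent scaled copies of $C_N$, one in each cube of
level $j$. We have $F_j\subset F_{j+1}$, and $N^jF_j$ has the law of $F_0$. We
take $C_N$ to be the copy in $[0,1]^d$ that appears in $F_0$, so that $C_N$ and
$F_0$ agree in $(0,1)^d$. The set $V_0$ is open and contains the interior of
every hole. Almost surely it also contains every point of $\D^d$, where
$\D=\Z[1/N]$.

Let $\mathcal G$ be the countable group generated by the map $x\mapsto Nx$, the
translations by $\D^d$, and the signed permutations of the coordinates. The next
lemma rests on conditioning the first levels to be fully retained, a device
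already used in~\cite{ChCh,BC1}.

\begin{lemma}\label{lem-transfer}
Let $\mathcal E$ be a measurable property of closed sets that is preserved by
enlarging the set and depends only on its intersection with a bounded set $D$.
If $F_0$ has $\mathcal E$ with probability zero, then so does $g(F_0)$ for every
$g\in\mathcal G$.
\end{lemma}

\begin{proof}
With positive probability, no hole of level at most $j$ meets $D$. This event is
independent of $F_j$, and on it $F_0\cap D=F_j\cap D$. Hence each $F_j$ has
$\mathcal E$ with probability zero. For large $j$, the set
$g(F_j)\supset g(F_0)$ has the law of $F_{j'}$ for some $j'\geq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-sheet}}\label{sec-proof-sheet}

\begin{lemma}\label{lem-equiv}
The following are equivalent.
\begin{itemize}
\item[(a)] $\tilde\theta_{N,d}(p)=0$.
\item[(b)] For some $\eta>0$, the set $V_0\cap[0,1]^d$ a.s.\ contains a curve of
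diameter greater than $\eta$.
\item[(c)] Almost surely, $V_0\cap G$ is connected for every connected open set
$G\subset\R^d$.
\item[(d)] With positive probability, $V_0$ has an unbounded component.
\end{itemize}
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). A curve in $[0,1]^d\setminus C_N$ is at positive distance
from $C_N$. A homothety with ratio close to one therefore moves it into
$(0,1)^d\setminus C_N\subset V_0$.

(b)$\Rightarrow$(c). Let $\mathcal T$ be the set of images of
$\{1\}\times[0,1]^{d-1}$ under the signed permutations. These sets cover
$\partial B(0,1)$. For $T\in\mathcal T$ and $0<\delta<1$, let $A(x,r,T,\delta)$
be the event that $V_0\cap B(x,r)$ contains a curve from $B(x,\delta r)$ to
$x+rT$.

Let $r_0=\eta/4$ and fix $\delta$. Cover $[0,1]^d$ by finitely many balls
$B(x,\delta r_0)$ with $x\in\D^d$. By (b), at least one of the finitely many
corresponding events $A(x,r_0,T,\delta)$ occurs a.s. These events are increasing
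in the set of holes. By the Harris inequality, the product of the probabilities
of their complements is zero, so one of them has probability one. Apply
Lemma~\ref{lem-transfer} to its complement. Since $\mathcal G$ acts transitively
on the triples $(x,r,T)$ below, we conclude that a.s.
\begin{equation}\label{all}
A(x,r,T,\delta)\text{ occurs for all }x\in\D^d,\ r\in r_0N^{\Z},\
T\in\mathcal T,\ \delta\in\mathbb Q\cap(0,1).
\end{equation}

Fix a realization satisfying~\eqref{all}, a connected open set $G$, and a
component $U$ of $V_0\cap G$. We claim that $U$ is dense in $G$. This implies
(c), because the components are open and disjoint.

Suppose that the claim fails. As $G$ is connected, some point of
$G\cap\overline U$ is a limit of points outside $\overline U$. Take one of
these, $w$, close enough that a point $y\in\overline U$ at minimal Euclidean
distance from $w$ lies in $G$. The open Euclidean ball $O$ with center $w$ and
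$y$ on its boundary is disjoint from $U$. Choose $T\in\mathcal T$, according to
the signs and the largest coordinate of $w-y$, so that
$\langle t,w-y\rangle\geq|w-y|$ for all $t\in T$. For small $r\in r_0N^{\Z}$ we
then have
\[
y+rT\subset O,\qquad B(y,r)\subset G .
\]
By compactness, both inclusions remain true when $y$ is replaced by a nearby
point $x\in U\cap\D^d$. Choose a rational $\delta$ with
$B(x,\delta r)\subset U$. The curve given by $A(x,r,T,\delta)$ starts in $U$,
stays in $V_0\cap G$, and ends in $O$. This is a contradiction.

(c)$\Rightarrow$(a). Almost surely, each of the faces $\{x_1=0\}$ and
$\{x_1=1\}$ contains a face of some hole in $[0,1]^d$. The segment from the
center of that face to the center of the hole avoids $C_N$. By (c), the centers
of the two holes are joined in $(0,1)^d\setminus C_N$.

(c)$\Rightarrow$(d). The set $V_0$ is dense and connected.

(d)$\Rightarrow$(b). By ergodicity, an unbounded component exists a.s. With
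probability tending to one as $j\to\infty$, such a component meets
$B(0,N^j/8)$. By translation invariance, the probability that
$V_0\cap[0,N^j]^d$ contains a curve of diameter greater than $N^j/4$ then tends
to one. This equals the probability that $V_j\cap[0,1]^d$ contains a curve of
diameter greater than $1/4$, and $V_j\subset V_0$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm-sheet}.}
We show that the set of $p\in(0,1)$ with $\tilde\theta_{N,d}(p)=0$ is open. Let
$Q_x^*=x+(-1,2)^d$. Given $k\leq m$, call $x\in\Z^d$ \emph{good} if
\begin{itemize}
\item $Q_x$ contains a hole of level $k$, and
\item the centers of all holes of level $k$ in the closure of $Q_x^*$ lie in one
component of $Q_x^*\setminus F_0^m$.
\end{itemize}
This event depends only on the cubes of level at most $m$ in the closure of
$Q_x^*$. Its probability is therefore a polynomial in $p$, and families of sites
at distance at least three are independent. By~\cite{LSS}, there is
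$\epsilon=\epsilon(d)>0$ such that, if sites are good with probability greater
than $1-\epsilon$, then with positive probability there is an infinite
nearest-neighbor path of good sites. The holes of level $k$ along such a path
have their centers in one unbounded component of $V_0$.

Suppose that $\tilde\theta_{N,d}(p)=0$. Choose $k$ with
$p^{N^{dk}}<\epsilon/2$. By Lemma~\ref{lem-equiv}(c), the finitely many centers
in the definition are a.s.\ joined by curves in $Q_x^*\cap V_0$. These curves
are compact, so they avoid $F_0^m$ for large $m$. We can thus fix $m$ so that
$x$ is good with probability greater than $1-\epsilon$. The same is true for all
$p'$ close to $p$. Then (d) holds at $p'$, and so $\tilde\theta_{N,d}(p')=0$.

The function $\tilde\theta_{N,d}$ is non-decreasing, vanishes for small $p$
because $C_N$ is then empty, and equals one at $p=1$. Its zero set is therefore
$[0,\tilde p_c(N,d))$, which is the first assertion. Statement (i) follows from
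(c). For $p\geq\tilde p_c(N,d)$, condition (b) fails for every $\eta$. This
gives (ii), by the homothety used in the proof of (a)$\Rightarrow$(b).
\qed

\subsection{Proof of Theorem~\ref{thm-path}}\label{sec-proof-path}

A \emph{continuum} is a nonempty compact connected set. We use three standard
facts (see~\cite{IN}). A continuum has subcontinua of every smaller diameter. A
Hausdorff limit of continua is a continuum. If no component of a compact set
meets both of two given closed sets, then it splits into two disjoint compact
pieces, the first missing one of these sets and the second missing the other. By
the last fact, a continuum that meets two parallel hyperplanes has a
subcontinuum that joins them within the slab between them.\\

\noindent{\bf Proof of Theorem~\ref{thm-path}.}
For $p<\hat p_c(N,d)$ there is nothing to prove. Let $p\geq\hat p_c(N,d)$ and fix
$b\in(a,1)$. By~\eqref{dust}, with positive probability $F_0$ contains a
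continuum with more than one point, and hence one of diameter $bN^{-k}$ for some
$k$. Some $g\in\mathcal G$ maps the latter to a continuum that lies in
$(-1,2)\times(0,1)^{d-1}$ and meets both $\{x_1<0\}$ and $\{x_1>a\}$.

As $\mathcal G$ is countable, there is a fixed $g$ for which $g(F_0)$ contains
such a continuum with positive probability. By Lemma~\ref{lem-transfer}, the
same holds for $F_0$. For each $\epsilon\in(0,a)$, this continuum has a
subcontinuum in $[\epsilon,a]\times(0,1)^{d-1}$ that joins $\{x_1=\epsilon\}$ to
$\{x_1=a\}$. That subcontinuum lies in $C_N$. A subsequential Hausdorff limit as
$\epsilon\to0$ is the required crossing.
\qed\\

\noindent{\bf Remark.} The same argument shows the following. If
$\theta_{N,d}(p)=0$, then a.s.\ no continuum in $F_0$ has width greater than
$N^{-k}$ in one coordinate direction and less than $N^{-k}$ in all the others.
A counterexample to the conjecture of~\cite{BC2} would therefore need exact ties
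between widths at every scale, such as occur for subsets of a hyperplane
$x_1-x_2=\text{const}$. We do not know how to exclude this.

\subsection{Proof of Theorem~\ref{thm-rate}}

Magnify by $N$, so that the cubes of level one become the unit cubes $Q_x$. Then
$NF_0$ is the union of the sets $C_x$ over those $x$ for which $Q_x$ is not a
hole. Here the $C_x\subset Q_x$ are independent copies of $C_N$, independent of
the holes of level one. Give each site an independent uniform direction $i_x$
and an independent fair coin. The two faces of $Q_x$ perpendicular to $e_{i_x}$
will be called its \emph{ends}. We prove both bounds with $K=2/\kappa$.

\medskip\noindent\emph{Paths.}
Declare $x$ open if $Q_x$ is not a hole. Mark $x$ if its coin shows heads and no
component of $C_x$ meets both ends of $Q_x$. By symmetry the mark is independent
of $i_x$. We obtain the diminished model with $\rho=p$ and
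$s=(1-\theta_{N,d}(p))/2$.

If $x$ is deleted, split $C_x$ into two disjoint compact pieces, each missing
one end of $Q_x$. If $x$ is open and not deleted, regard $C_x$ as a single
piece. Almost surely no piece contains a point of $\Z^d$, so pieces of different
sites can meet only if the sites are adjacent in $\LL^d$. The cubes of the two
open neighbors of a deleted site $x$ meet $Q_x$ only in its two ends, one in
each. Hence a piece of $x$ meets the cube of at most one open neighbor $y$. If
$y$ is also deleted, then for the same reason only one piece of $y$ can meet
$Q_x$. So pieces of deleted sites have degree at most one in the intersection
graph of the pieces.

The pieces that meet a continuum in $NF_0$ form a connected subgraph of this
graph. A continuum of diameter $\ell>3$ therefore yields a path of the
diminished model whose endpoints are at distance at least $\ell-3$.

Suppose that $p<p_c(\LL^d)+\kappa s$, and let $\eta>0$. By
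Lemma~\ref{lem-shift}(i) and a union bound over the endpoints, the probability
that $NF_0\cap[0,N^{j+1}]^d$ contains a continuum of diameter at least
$\eta N^{j+1}$ tends to zero as $j\to\infty$. This equals the probability that
$F_j\cap[0,1]^d$, which contains $C_N$, contains a continuum of diameter at
least $\eta$. So $C_N$ is a.s.\ totally disconnected, and $p<\hat p_c(N,d)$
by~\eqref{dust}. Hence $\kappa s\leq p-p_c(\LL^d)$ whenever
$p\geq\hat p_c(N,d)$.

\medskip\noindent\emph{Sheets.}
Now declare $x$ open if $Q_x$ is a hole. Mark $x$ if its coin shows heads and a
curve in $Q_x\setminus C_x$ joins the ends of $Q_x$. We obtain the enhanced
model with $\rho=q$ and $s=(1-\tilde\theta_{N,d}(p))/2$.

Two holes that are adjacent in $\MM^d$ share a point of $\Z^d$, which a.s.\ lies
in the open set $NV_0$. Their interiors are therefore in the same component of
$NV_0$. The same holds for two holes joined by the edge added at $x$. Indeed,
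the curve in $Q_x\setminus C_x$ can be moved off the faces of $Q_x$ that are not
ends, and it then lies in $NV_0$.

If $q>p_c(\MM^d)-\kappa s$, Lemma~\ref{lem-shift}(ii) thus gives an unbounded
component of $V_0$ with positive probability. Then $\tilde\theta_{N,d}(p)=0$ by
Lemma~\ref{lem-equiv}. In view of Theorem~\ref{thm-sheet}, we conclude that
$\kappa s\leq p_c(\MM^d)-q$ whenever $p\geq\tilde p_c(N,d)$.
\qed

\section{Bounds in Two Dimensions}\label{sec-proof-2d}

From now on $d=2$. We consider site percolation on $\MM^2$, whose open sites
stand for holes, and write $q_c=1-p_c$ for its critical value. Let
\[
S=\{0,\dots,N-1\}^2,\qquad \Lambda=\{-N,\dots,2N-1\}^2,\qquad
\mathcal A=\Lambda\setminus S .
\]
At density $\rho$, let $\psi_N(\rho)$ be the probability of an open left-right
crossing of $S$. Let $\Psi_N(\rho)$ be the probability that an open path in
$\mathcal A$ joins a neighbor of $S$ to a neighbor of $\Z^2\setminus\Lambda$.

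Theorem~\ref{thm-rate} says that the smaller holes raise the effective density
of holes by at least a linear amount. The next lemma comes from a bound in the
opposite direction. Recursions over the levels were used for related purposes
in~\cite{ChCh,MPV}.

\begin{lemma}\label{lem-recursion}
There are constants $C_1,\delta_1>0$ such that, if $q\in[q_c/2,q_c]$ and
$\theta_{N,2}(1-q)=0$, then
\[
\Psi_N(q+\delta)>\delta/C_1\qquad\text{for all }0<\delta\leq\delta_1 .
\]
\end{lemma}

\begin{proof}
A \emph{chain} is a finite sequence of holes in which consecutive holes
intersect. It joins two sets if its first hole meets one and its last hole meets
the other. Let $\epsilon_k$ be the probability that a chain of holes of level at
most $k$ joins $[0,1]^2$ to the complement of $(-1,2)^2$, with $\epsilon_0=0$.
Since $\tilde\theta_{N,2}=\theta_{N,2}$, Lemma~\ref{lem-equiv}(c) shows that
these two sets are a.s.\ joined by a curve in $V_0$. The curve avoids some
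$F_0^k$, and is then covered by holes of level at most $k$. Hence
$\epsilon_k\to1$.

We will find constants $C_1$ and $\epsilon_*<1/2$, with
$q_c+C_1\epsilon_*<1$, such that
\begin{equation}\label{recursion}
\epsilon_{k+1}\leq\Psi_N(q+C_1\epsilon_k)\qquad\text{whenever }
\epsilon_k\leq\epsilon_* .
\end{equation}
This proves the lemma with $\delta_1=C_1\epsilon_*$. Indeed, if
$\Psi_N(q+\delta)\leq\delta/C_1$, then by induction
$\epsilon_k\leq\delta/C_1\leq\epsilon_*$ for all $k$, which is impossible.

Magnify by $N$. The holes of level one become the open sites of percolation
with density $q$. Call the holes of levels $2,\dots,k+1$ \emph{fine}. Let
$\Lambda^+$ consist of $\Lambda$ and its neighbors. For $x,y\in\Lambda^+$ with
$|x-y|=n\geq2$, let $E_{xy}$ be the event that a chain of fine holes in
$[-N,2N]^2$ joins $Q_x$ to $Q_y$, and let $J_{xy}=\P(E_{xy})$. We claim that
\begin{equation}\label{J}
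J_{xy}\leq\min\{\epsilon_k,\,8^n\epsilon_k^{n/9}\}.
\end{equation}

Call a site $w$ \emph{bad} if a chain of fine holes joins $Q_w$ to the
complement of $w+(-1,2)^2$. This has probability $\epsilon_k$ and depends only
on the fine holes inside $w+[-1,2]^2$. On $E_{xy}$ the site $x$ is bad, which
gives the first bound. It also gives the second when $n=2$. If $n\geq3$, every
site is at distance at least two from $x$ or from $y$, so every site whose
square meets the chain is bad. Hence a self-avoiding path of $n$ steps from $x$
consists of bad sites. There are at most $8^n$ such paths, and each contains at
least $n/9$ sites at mutual distance at least three. This proves~\eqref{J}.

Next we define an auxiliary model on $\Lambda^+$. Sites of $\mathcal A$ are open
with probability $\rho$, and all other sites are open. In addition to the edges
of $\MM^2$, each pair with $|x-y|\geq2$ is joined by a \emph{bridge} with
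probability $tJ_{xy}$. All these variables are independent. Let $\Psi(\rho,t)$
be the probability of an open path from $S$ to $\Lambda^+\setminus\Lambda$.
Then $\Psi(\rho,0)=\Psi_N(\rho)$, and we claim that
\begin{equation}\label{domination}
\epsilon_{k+1}\leq\Psi(q,1).
\end{equation}

Take a shortest chain joining $[0,N]^2$ to the complement of $(-N,2N)^2$, and cut
it at its holes of level one. This gives a path from $S$ to
$\Lambda^+\setminus\Lambda$ whose inner sites are open. Each step is an edge of
$\MM^2$ or a pair for which $E_{xy}$ occurs, and these events occur on disjoint
sets of fine holes. We now use the splitting argument of van den Berg and
Kesten~\cite{BK}. Replace the variables that determine the fine holes, one at a
time, by independent copies, one for each pair $xy$. Throughout, we require the
steps of the path to be witnessed by disjoint sets of variables. Condition on
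all the other variables. If the variable being replaced matters, then there is a
pair $xy$ such that the path exists as soon as this hole is present for $xy$.
The conditional probability of a path is then $q$ before the replacement and at
least $q$ after it. At the end the events $E_{xy}$ are independent,
and~\eqref{domination} follows.

Finally we trade bridges for sites. For each pair at distance $n$, fix an
$\MM^2$-path of $n$ steps from $x$ to $y$ in $\Lambda^+$. If the bridge $xy$ is
pivotal, remove it and open the inner sites of this path one at a time. At some
step, the site being opened is a pivotal site of $\mathcal A$. For
$\rho\geq q_c/2$ and $J_{xy}\leq1/2$, it follows that
\[
\P(xy\text{ is pivotal})\leq2(2/q_c)^n\sum_z\P(z\text{ is pivotal}),
\]
where $z$ runs over the sites of the path in $\mathcal A$. A given site lies on
the paths of at most $(2n+1)^4$ pairs at distance $n$. By Russo's formula
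and~\eqref{J},
\[
\partial_t\Psi\leq\sum_{n\geq2}2(2/q_c)^n(2n+1)^4
\min\{\epsilon_k,8^n\epsilon_k^{n/9}\}\,\partial_\rho\Psi
\leq C_1\epsilon_k\,\partial_\rho\Psi ,
\]
provided that $\epsilon_k\leq\epsilon_*$ and $\epsilon_*$ is small. In the last
step we used the first term of the minimum for $n\leq9$ and the second for
$n>9$. Hence $\Psi(q+C_1\epsilon_k(1-t),t)$ is non-increasing in $t$. Together
with~\eqref{domination}, this gives~\eqref{recursion}.
\end{proof}

We also need two estimates on ordinary near-critical percolation. They are
proved in Appendix~A.

\begin{lemma}\label{lem-near}
There are constants $c,C>0$ with the following property. Let $\Delta=q_c-q>0$ be
small, let $L=L(1-q)$ and $\xi=\xi(1-q)$, and suppose that $M:=N/L$ is large.
Then
\begin{gather}
\Psi_N(q+\Delta/M^2)\leq CM^6\psi_N(q),\label{near1}\\
cM^{-4}e^{-N/\xi}\leq\psi_N(q)\leq CM^2e^{-N/\xi}.\label{near2}
\end{gather}
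\end{lemma}

\noindent{\bf Proof of Theorem~\ref{thm-2d}.}
Let $q=1-p_c(N,2)$, so that $\Delta=\Delta_N$, and let $L$, $\xi$ and $M$ be as
in Lemma~\ref{lem-near}. An $\MM^2$-crossing of the square by holes of level one
a.s.\ prevents $C_N$ from crossing it in the other direction. By
Theorem~\ref{thm-rate},
\begin{equation}\label{upper}
0<\psi_N(q)\leq1-\theta_{N,2}(p_c(N,2))\leq K\Delta .
\end{equation}
Thus $\Delta>0$, and $\Delta\to0$ by~\eqref{limits}. In particular
$\psi_N(q)\to0$, which forces $M\to\infty$ by (K1) of Appendix~A.

Lemma~\ref{lem-recursion} applies at every density in $(q,q_c]$. By continuity
of $\Psi_N$, we get $\Psi_N(q+\delta)\geq\delta/C_1$ for all
$\delta\leq\delta_1$. Taking $\delta=\Delta/M^2$ and using~\eqref{near1}, we find
\begin{equation}\label{lower}
\psi_N(q)\geq c\,\Delta M^{-8}.
\end{equation}
Combining \eqref{near2}, \eqref{upper} and~\eqref{lower} gives
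\[
N/\xi=\log(1/\Delta)+O(\log M).
\]
By (K2) of Appendix~A, $N/\xi\asymp M$ and $\log(1/\Delta)\asymp\log L$. Since
$M\to\infty$, it follows that $M\asymp\log L$. Then $N=ML$ gives
$\log L\sim\log N$, and so $M\asymp\log N$. This proves~\eqref{length2d}, and
\eqref{jump2d} follows from~\eqref{upper} and~\eqref{lower}.
\qed

\appendix
\refstepcounter{section}
\section*{Appendix A}

Here we prove Lemma~\ref{lem-near}. Write $P_q$ for site percolation on $\MM^2$
with density $q$. We use the following results from Kesten's near-critical
theory~\cite{Kesten}; see also~\cite{Nolin}, whose Section~8 discusses the square
lattice. They hold uniformly as $\Delta\downarrow0$.

\begin{itemize}
\item[(K1)] For each $k$, a rectangle with sides at most $kL$ and aspect ratio at
most $k$ has an open crossing in the long direction with $P_q$-probability at
least $c_k>0$.
\item[(K2)] $\xi\asymp L$ and $\log L\asymp\log(1/\Delta)$.
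\item[(K3)] Consider any product measure with all densities in $[q,q_c]$. The
probability that four arms, alternately open in $\MM^2$ and closed in $\LL^2$,
join the neighbors of a site $z$ to $\partial B(z,L)$ is at most
$C/(\Delta L^2)$.
\end{itemize}
The last statement combines the stability of four-arm probabilities below the
scale $L$ with Kesten's scaling relation.

By (K1) and the Harris inequality, $B(x,2L)\setminus B(x,L)$ contains an open
circuit around $B(x,L)$ with probability at least $c$. Every open path from
$B(x,L)$ that leaves $B(x,2L)$ is connected to this circuit. So, at the cost of
a constant factor in probability, we can join two long paths that end in
$B(x,L)$, or extend one of them by a distance $O(L)$ along a bounded number of
rectangles of width $L$. We refer to this as \emph{gluing}.

Let $\Phi$ be the $P_q$-probability that an open path of diameter at least $N-1$
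meets $S$. Since $\mathcal A$ is a union of eight translates of $S$, we have
$\Psi_N(q)\leq8\Phi$. We first show that
\begin{equation}\label{Phi}
\Phi\leq CM^4\psi_N(q).
\end{equation}
Such a path has a subpath of diameter exactly $N-20L$ that meets $S$. This in
turn has a subpath $\gamma$ whose endpoints differ by $N-20L$ in some
coordinate. There is a translate $S'$ of $S$ by a vector in $L\Z^2$ that
contains $\gamma$ at distance at least $5L$ from its boundary. The endpoints of
$\gamma$ are within $15L$ of two opposite sides of $S'$, and they lie in boxes
$B(x,L)$ and $B(y,L)$ with $x,y\in L\Z^2$. There are at most $CM^2$ choices for
$S'$, and then at most $CM^2$ for $(x,y)$. For each choice, gluing at both ends
turns a connection between the two boxes inside $S'$ into a crossing of $S'$.
The connection therefore has probability at most $C\psi_N(q)$, and~\eqref{Phi}
follows.

\medskip\noindent\emph{Proof of~\eqref{near2}.}
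A self-avoiding open path from $0$ to $\partial B(0,kN)$ contains $k$ successive
disjoint subpaths of diameter $N-1$, each starting within distance $N$ of the
start of the previous one. Tile $\Z^2$ by translates of $S$. The tiles that
contain the starting points can be chosen in at most $9^k$ ways. By the BK
inequality~\cite{BK}, such a path exists with probability at most $(9\Phi)^k$.
Hence $e^{-N/\xi}\leq9\Phi$, and~\eqref{Phi} gives the lower bound.

For the upper bound, a union bound gives sites $x$ and $y$ with $y_1-x_1=N$ such
that $B(x,L)$ and $B(y,L)$ are connected with probability at least
$cM^{-2}\psi_N(q)$. Glue $k$ translates of this event by multiples of $y-x$.
With probability at least $(cM^{-2}\psi_N(q))^k$, some site of $B(x,L)$ is then
connected to distance $kN-2L$. Letting $k\to\infty$ gives
$cM^{-2}\psi_N(q)\leq e^{-N/\xi}$.

\medskip\noindent\emph{Proof of~\eqref{near1}.}
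For $\rho\in[q,q_c]$, let $\hat P_\rho$ be the product measure with density
$\rho$ on $\mathcal A$ and density $q$ elsewhere. Let $A$ be the event that an
open path joins a site of $S$ to a site outside $\Lambda$, both at distance at
least $5L$ from $\mathcal A$. Then $\hat P_q(A)\leq\Psi_N(q)$. A union bound over
the boxes of radius $L$ that contain the endpoints of a crossing of $\mathcal A$,
followed by gluing at both ends, gives
\[
\Psi_N(\rho)\leq CM^2\hat P_\rho(A).
\]

If $z\in\mathcal A$ is pivotal for $A$, then the four arms of (K3) are present.
Also, $A$ occurs when all sites of $B(z,L)$ are made open. These two events are
independent. The second one, together with an open circuit in
$B(z,2L)\setminus B(z,L)$, implies $A$. It therefore has probability at most
$C\hat P_\rho(A)$. Summing over the $8N^2$ sites of $\mathcal A$, we obtain
\[
\frac{d}{d\rho}\log\hat P_\rho(A)\leq\frac{CN^2}{\Delta L^2}
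=\frac{CM^2}{\Delta}.
\]
Integrating from $q$ to $q+\Delta/M^2$ and using~\eqref{Phi} gives
\[
\Psi_N(q+\Delta/M^2)\leq CM^2\Psi_N(q)\leq CM^2\Phi\leq CM^6\psi_N(q),
\]
as required.
\qed

\end{document}
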